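# Oracles for All Consistent Combinations of Pudlák's Conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pudlák's program concerns ten conjectures on NP, optimal proof systems, and complete problems in promise classes. We determine which Boolean combinations of them hold relative to some oracle. Exactly 49 of the 1024 truth assignments occur. All others contradict a short list of relativizable implications, four of which appear to be new. For example, if there is a complete disjoint NP-pair and SAT has a p-optimal proof system, then UP has a complete set.

Each of the 49 assignments is realized either with an infinite polynomial-time hierarchy or with NP = PSPACE. The oracles come from one construction, which translates the conjectures exactly into statements about decision trees.

## 1 Introduction

We study how the following conjectures can be combined in relativized worlds.

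| Conjecture | Statement |
|---|---|
| $\mathsf{P\ne NP}$, $\mathsf{NP\ne coNP}$ | the two classes differ |
| $\mathsf{CON}$ | TAUT has no p-optimal proof system [KP89] |
| $\mathsf{CON^N}$ | TAUT has no optimal proof system [KP89] |
| $\mathsf{SAT}$ | SAT has no p-optimal proof system [Pud17] |
| $\mathsf{TFNP}$, $\mathsf{UP}$, $\mathsf{NP\cap coNP}$ | the class has no many-one complete problem [MP91, HH88, Sip82] |
| $\mathsf{DisjNP}$, $\mathsf{DisjCoNP}$ | there is no many-one complete disjoint NP-pair, resp. coNP-pair [Raz94, Pud17] |

We call the last eight the *completeness conjectures*.

**Pudlák's program.** Pudlák [Pud17] views these conjectures as finite analogues of the incompleteness theorem. He asks for proofs of implications between them, or for oracles against such implications. The following implications are known and relativize (see [KMT03, BKM09, Pud17] and [DEG24, Fig. 1]).

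- **R1.** $\mathsf{DisjNP}\Rightarrow\mathsf{CON^N}\Rightarrow\mathsf{CON}$ and $\mathsf{UP}\Rightarrow\mathsf{CON}$.
- **R2.** $\mathsf{DisjCoNP}\Rightarrow\mathsf{TFNP}\Rightarrow\mathsf{SAT}$.
- **R3.** Each of $\mathsf{CON^N}$, $\mathsf{TFNP}$, $\mathsf{NP\cap coNP}$ implies $\mathsf{NP\ne coNP}$.
- **R4.** Each of $\mathsf{CON}$, $\mathsf{SAT}$, $\mathsf{NP\ne coNP}$ implies $\mathsf{P\ne NP}$.

Other implications were refuted by individual oracle constructions [GSSZ04, Kha22, Dos20a, Dos20b, DG20, EEG22]. Dingel, Egidy, and Glaßer [DEG24] gave an oracle with $\mathsf{UP}$ and NP = PSPACE. Among implications between two conjectures, this left only $\mathsf{TFNP}\Rightarrow\mathsf{DisjCoNP}$. A preprint [Dos19] had announced an oracle against it, but later work treats the question as open [DEG24, Egi26a]. Egidy, Glaßer, and Pleyer [EGP26] recently settled its analogue for polynomial-time solvability, the Q versus Q′ question.

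**Combinations of conjectures.** Pairs of conjectures do not tell the whole story. Köbler, Messner, and Torán [KMT03] prove $\mathsf{NP\cap coNP}\Rightarrow\mathsf{CON}\vee\mathsf{SAT}$, although neither disjunct follows relativizably [Dos20a, Dos20b]. Dose [Dos20a] refutes an implication with three premises. Several recent oracles make some of the conjectures true or false while the polynomial-time hierarchy PH is infinite [EG25, Egi26a, Egi26b]. The general question is which truth assignments are possible at all. Fortnow and Rogers [FR02] answered the corresponding question for five hypotheses on separability and one-way functions.

**Generic oracles and decision trees.** Our method builds on generic oracles over a powerful base oracle [BI87, FFKL03, FR02]. It also builds on the decision-tree criteria for relativized completeness of Bovet, Crescenzi, and Silvestri [BCS92] and Vereshchagin [Ver94]. The strategy of either breaking a machine's promise or diagonalizing against the machine goes back to [Sip82, HH88].

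### Our Contribution

**1. Implications with two alternatives.** The following implications hold without an oracle and relative to every oracle.

- **R5.** $\mathsf{CON}\Rightarrow\mathsf{CON^N}\vee\mathsf{SAT}$.
- **R6.** $\mathsf{SAT}\Rightarrow\mathsf{TFNP}\vee\mathsf{CON}$.
- **R7.** $\mathsf{UP}\Rightarrow\mathsf{DisjNP}\vee\mathsf{SAT}$.
- **R8.** $\mathsf{NP\cap coNP}\Rightarrow\mathsf{DisjNP}\vee\mathsf{SAT}$.
- **R9.** $\mathsf{NP\cap coNP}\Rightarrow\mathsf{DisjCoNP}\vee\mathsf{CON}$.

R5 is due to Beyersdorff, Köbler, and Messner [BKM09]. We have not found R6–R9 in the literature. Both R8 and R9 sharpen the implication of [KMT03] mentioned above.

**2. A complete classification.** Every truth assignment that satisfies R1–R9 holds relative to an oracle (Theorem 20). There are 49 such assignments. Hence R1–R9 generate all relativizable propositional relations among the conjectures, with any number of premises and conclusions. Assuming that PH is infinite adds nothing beyond $\mathsf{NP\ne coNP}$. The classification contains all earlier separations among the ten conjectures, as well as the remaining one.

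**3. One construction for all oracles.** A *gadget* consists of a family of finite oracle pieces and a subfamily on which a promise is kept. Each gadget has a *spectrum*, a set of conjectures defined in terms of decision trees. From finitely many gadgets we build an oracle whose true completeness conjectures are exactly the union of the spectra (Theorem 8). Twelve gadgets suffice for the classification.

## 2 Preliminaries

### 2.1 Basic Definitions and Notations

**Words and machines.** Let $\Sigma=\{0,1\}$, let $uA=\{uv\mid v\in A\}$, and let $\langle\cdot\rangle$ be a standard tuple encoding. Time-bounded machines are clocked, and the query tape is erased after each query. Space bounds include the query tape. Relative to an oracle, all machines have access to it, including reductions.

**Tests.** A *test* is a word $e$ that encodes a nondeterministic oracle machine without input, which is run for at most $|e|$ steps. Malformed words reject, and tests can be padded. A path is coded by its nondeterministic choices, padded with zeros to length $|e|$.

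The set $K$ of accepting tests is NP-complete relative to every oracle. The existence of (p-)optimal proof systems [CR79, KP89] is invariant under many-one equivalence, by a relativizable proof [KMT03]. So we use $K$ and $\overline K$ in place of SAT and TAUT.

**Instances and programs.** The following notions let us treat the eight completeness conjectures $X$ together.

| $X$ | An $X$-instance $I$ is | $I$ is *valid* if | $J$ *covers* $I$ if |
|---|---|---|---|
| $\mathsf{UP}$ | a test | it has at most one accepting path | $J$ accepts iff $I$ accepts |
| $\mathsf{NP\cap coNP}$ | tests $I_0,I_1$ | exactly one accepts | $J_b$ accepts iff $I_b$ accepts |
| $\mathsf{DisjNP}$ | tests $I_0,I_1$ | at most one accepts | $J_b$ accepts if $I_b$ accepts |
| $\mathsf{DisjCoNP}$ | tests $I_0,I_1$ | at least one accepts | $I_b$ accepts if $J_b$ accepts |
| $\mathsf{TFNP}$ | a test | it accepts | see below |
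| $\mathsf{SAT}$ | a test | it accepts | $J=I$ |
| $\mathsf{CON}$, $\mathsf{CON^N}$ | a test | it rejects | $J=I$ |

The *size* of an instance is the maximal length of its tests. An *$X$-program* is an FP-machine that outputs $X$-instances. It is *valid* if all its outputs are valid.

A program $M$ *reduces* to a program $U$ if there is an $r\in\mathrm{FP}$ such that $U(r(x))$ covers $M(x)$ for all $x$. There are two modifications.

- For $\mathsf{TFNP}$, covering means that a fixed $d\in\mathrm{FP}$ maps $x$ and any accepting path of $U(r(x))$ to an accepting path of $M(x)$.
- For $\mathsf{CON^N}$, the function $r$ need only be polynomially bounded in length.

A valid program is *universal* if every valid program reduces to it.

**Observation 1.** *Relative to any oracle, $X$ fails if and only if there is a universal $X$-program.*

For the five classes this restates the definition of completeness. For proof systems, note that a valid program becomes a proof system for all of $K$ or $\overline K$ when merged with a fixed one.

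### 2.2 Notions for the Oracle Construction

**The base oracle.** Fix a many-one complete set $B$ for $\mathrm{DTIME}(2^{2^{n^{O(1)}}})$. Every function that has polynomially long values and is computable in doubly exponential time lies in $\mathrm{FP}^B$. This remains true if its computation asks polynomially long queries to $B$. We refer to evaluating such a function as *asking $B$*.

**Terms.** A *point* is a finite set $\alpha\subseteq\Sigma^*$. A *term* is a consistent finite set of positive literals "$v\in\alpha$" and negative literals "$v\notin\alpha$". Its *cost* is the sum of $|v|+1$ over the words $v$ it mentions.

A *DNF* is a finite list of terms. Its cost is the maximal cost of a term, regardless of the number of terms. Likewise, the cost of a decision tree is the maximal cost of a path.

We run a test $e$ *at* a point $\alpha$ by giving it the oracle $0B\cup1\alpha$. This defines a DNF of cost at most $|e|$. It has one term for each accepting computation, recording the queries to $\alpha$ and their answers. So an instance gives a DNF $F$ or a pair $F=(F_0,F_1)$. Validity at a point is defined for arbitrary DNFs by reading "true term" for "accepting path".

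**Definition 2 (Gadget).** A *gadget* $\Gamma$ consists of families of points $\emptyset\ne P_n\subseteq D_n\subseteq\mathcal P(\Sigma^{\le 4^n})$, for all sufficiently large $n$, with the following properties.

- **G1.** The families $\{\alpha\cap\Sigma^{\le T}\mid\alpha\in D_n\}$ and $\{\alpha\cap\Sigma^{\le T}\mid\alpha\in P_n\}$ are computable in time doubly exponential in a polynomial of $n+T$.
- **G2.** Some decision tree of cost $2^{O(n)}$ sends distinct points of $D_n$ to distinct leaves.

(Meaning: $D_n$ contains the permitted oracle pieces, and $P_n$ those that keep a promise.)

**Definition 3 (Repair).** Let $P\subseteq D$, and let $F$ come from an $X$-instance that is valid on $P$, that is, at every point of $P$. A *repair* of $F$ for $(D,P)$ is an object $G$ of the following kind.

- For $\mathsf{UP}$, $\mathsf{NP\cap coNP}$, $\mathsf{DisjNP}$, $\mathsf{DisjCoNP}$: a DNF or pair of DNFs that is valid on $D$ and covers $F$ at every point of $P$.
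- For $\mathsf{TFNP}$: a DNF that is true on $D$, such that each of its terms that is true somewhere on $P$ contains a term of $F$.
- For $\mathsf{CON^N}$: a DNF that is true on $P$, such that $F$ is valid at every point of $D$ where $G$ is true.
- For $\mathsf{CON}$ and $\mathsf{SAT}$: a decision tree with the same two properties.

(Meaning: $G$ does the work of $F$ without relying on the promise.)

If $P=D$, then $F$ itself is a repair in the first two cases, and the constant "true" is a repair in the last two.

**Definition 4 (Spectrum).** A gadget $\Gamma$ is *$X$-tame* if there is a $c$ such that, for all large $n$ and all $T$, every $X$-instance of size at most $T$ that is valid on $P_n$ has a repair for $(D_n,P_n)$ of cost at most $(n+T)^c$. The *spectrum* $\mathrm{Sp}(\Gamma)$ is the set of completeness conjectures $X$ for which $\Gamma$ is not $X$-tame.

The gadget is *collapsing* if there is a $c$ such that, for all large $n$, all $T$, and all $\alpha\in D_n$, some term of cost at most $(n+T)^c$ is true at $\alpha$ and only at points of $D_n$ that agree with $\alpha$ on $\Sigma^{\le T}$.

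**Lemma 5.** *For any fixed $\varepsilon>0$, it suffices to check both properties for $T\le2^{\varepsilon n}$.*

*Proof.* For larger $T$, the tree from G2 has cost $T^{O(1)}$. Let $\lambda_\alpha$ be the term describing the path of $\alpha\in D_n$. These terms witness the collapsing property. Repairs are obtained as follows.

For $\mathsf{CON}$, $\mathsf{CON^N}$, and $\mathsf{SAT}$, let the tree accept exactly the paths of the points of $P_n$. For $\mathsf{TFNP}$, take all $\lambda_\alpha$, and for $\alpha\in P_n$ enlarge $\lambda_\alpha$ by a term of $F$ that is true at $\alpha$. In the other cases, put $\lambda_\alpha$ for $\alpha\in P_n$ into those DNFs whose counterparts in $F$ are true at $\alpha$. Put the remaining $\lambda_\alpha$ into the first DNF. ∎

## 3 Implications

**Theorem 6.** *R5–R9 hold relative to every oracle.*

*Proof.* In each case we assume universal programs for the two conjectures on the right and build one for the conjecture on the left. If a check fails, the new program outputs a fixed valid instance. The letter $d$ denotes a description of a deterministic oracle transducer together with a unary time bound.

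We repeatedly use the following fact. If $h$ is universal for $\mathsf{SAT}$ or $\mathsf{CON}$ and $f$ is a valid program for the same conjecture, then an $h$-preimage of $f(x)$ is computable from $x$ in polynomial time.

*To R5.* Let $U$ be universal for $\mathsf{CON^N}$ and $h$ for $\mathsf{SAT}$. Let $c(e,m)$ be the test that guesses a $y$ with $|y|\le m$ and accepts if $U(y)=e$. On input $\langle e,1^m,w\rangle$, output $e$ if $h(w)=c(e,m)$. This program is valid.

For a valid $\mathsf{CON}$-program $M$ there is a polynomial $p$ such that $c(M(x),p(|x|))$ accepts for all $x$. So a suitable $w$ is computable in polynomial time.

*To R6.* Let $U$ be universal for $\mathsf{TFNP}$ and $h$ for $\mathsf{CON}$. Let $c(e,y,d)$ be the test that guesses an accepting path $u$ of $U(y)$ and accepts if $d(u)$ is not an accepting path of $e$. On input $\langle e,y,d,w\rangle$, output $e$ if $h(w)=c(e,y,d)$. In this case $e$ accepts, because $U(y)$ has an accepting path and $c(e,y,d)$ rejects.

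A valid $\mathsf{SAT}$-program $M$ is also a valid $\mathsf{TFNP}$-program, so it reduces to $U$ via some $r$ and $d$. Then $c(M(x),r(x),d(x,\cdot))$ rejects for all $x$, and a suitable $w$ is computable in polynomial time.

*To R7.* Let $U$ be universal for $\mathsf{DisjNP}$ and $h$ for $\mathsf{SAT}$. On input $\langle e,y_1,\dots,y_m,d\rangle$ with $m=|e|$, output the test that guesses an accepting path $u\in\Sigma^m$ of $e$ and accepts if
$$h(d(u,i))=U(y_i)_{u_i}\quad\text{for all } i\le m.$$
Two distinct accepted paths would differ in some bit $i$. Then both tests of $U(y_i)$ would accept, which is impossible. So the program is valid.

Let $M$ be a valid $\mathsf{UP}$-program. Map $\langle x,i\rangle$ to the pair whose test $b$ checks that $M(x)$ has an accepting path with $i$-th bit $b$. This is a valid $\mathsf{DisjNP}$-program, so it reduces to $U$ via some $r$.

Define $f(x,u,i)=U(r(x,i))_{u_i}$ if $u$ is an accepting path of $M(x)$ and $i\le|u|$. Otherwise let $f$ output a fixed accepting test. Then $f$ is a valid $\mathsf{SAT}$-program, so $f=h\circ\pi$ for some $\pi\in\mathrm{FP}$. The required reduction is
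$$x\mapsto\langle M(x),r(x,1),\dots,r(x,|M(x)|),\pi(x,\cdot,\cdot)\rangle .$$

*To R8 and R9.* For R8, let $U$ be universal for $\mathsf{DisjNP}$ and $h$ for $\mathsf{SAT}$, and let $c(y)$ test whether some test of $U(y)$ accepts. For R9, let $U$ be universal for $\mathsf{DisjCoNP}$ and $h$ for $\mathsf{CON}$, and let $c(y)$ test whether both accept. On input $\langle y,w\rangle$, output $U(y)$ if $h(w)=c(y)$. In both cases exactly one test of $U(y)$ then accepts.

A valid $\mathsf{NP\cap coNP}$-program $M$ is valid for both kinds of pairs, so it reduces to $U$ via some $r$. Since $U$ is valid, $U(r(x))_b$ accepts if and only if $M(x)_b$ accepts. Thus $c(r(x))$ always accepts in the case of R8 and always rejects in the case of R9. Again $w$ is computable in polynomial time. ∎

## 4 Oracle Construction

Fix a finite nonempty set $\mathcal G$ of gadgets. The oracle consists of $B$ and widely spaced points of these gadgets. Each point lies on a numbered track, and from stage $s$ on, the tracks below $s$ must keep their promises. A program that cannot be invalidated at stage $s$ therefore relies on no promise of track $s$. We use that track to diagonalize against it.

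**Blocks and chains.** A *block* is a tuple $(n,\Gamma,t,\alpha)$ with $\Gamma\in\mathcal G$, *level* $n$, *track* $t\le n$, and *content* $\alpha\in D_n$. It is *faithful* if $\alpha\in P_n$. A *chain* is a finite or infinite sequence of blocks in which the successor of a block of level $n$ has level at least $2^{4^n}$. A chain $\sigma$ defines the oracle
$$O_\sigma=0B\ \cup\bigcup_{(n,\Gamma,t,\alpha)\in\sigma}\big(\{1^n00\langle\Gamma,t\rangle\}\cup1^n01\alpha\big).$$
We call the word $1^n00\langle\Gamma,t\rangle$ the *header* of the block.

Queries of length at most $T$ only reach blocks of level at most $T$. In time polynomial in $T$ one can find the headers of all these blocks and read the contents of all but the last one.

**Construction of $\Phi$.** Let $A_0,A_1,\dots$ list all deterministic oracle machines without input, each infinitely often. Let $\sigma_0$ be the empty chain. An *$s$-extension* is a finite chain obtained from $\sigma_s$ by appending blocks, such that every appended block on a track below $s$ is faithful. Stage $s$ has two steps.

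1. If $A_s$ halts relative to $O_\tau$ for some $s$-extension $\tau$, choose such a $\tau$. Otherwise let $\tau=\sigma_s$.
2. Obtain $\sigma_{s+1}$ by appending one faithful block to $\tau$. If step 1 chose a halting computation, make the level of this block exceed the lengths of all its queries.

Let $\sigma$ be the union of the chains $\sigma_s$, and let $\Phi=O_\sigma$.

**Observation 7.**

1. *Every $s'$-extension with $s'\ge s$ is an $s$-extension. So is every finite prefix of $\sigma$ that contains $\sigma_s$.*
2. *If a machine $A$ does not halt relative to $\Phi$, then there are arbitrarily large $s$ such that $A$ does not halt relative to $O_\tau$ for any $s$-extension $\tau$.*

For part 2, take any $s$ with $A_s=A$ and note that later blocks preserve a halting computation chosen at stage $s$.

Apply part 2 to a machine that searches for an input on which a program has an invalid output. It follows that every program that is valid relative to $\Phi$ has a *secure stage* $s$: the program is valid relative to $O_\tau$ for all $s$-extensions $\tau$.

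**Theorem 8 (Transfer).** *A completeness conjecture $X$ holds relative to $\Phi$ if and only if $X\in\mathrm{Sp}(\Gamma)$ for some $\Gamma\in\mathcal G$. If all gadgets in $\mathcal G$ are collapsing, then $\mathrm{NP}^\Phi=\mathrm{PSPACE}^\Phi$.*

The next three lemmas prove the theorem.

**Lemma 9.** *If all gadgets in $\mathcal G$ are $X$-tame, then $X$ fails relative to $\Phi$.*

*Proof.* An *$m$-variant* of $\Phi$ is obtained by replacing the content of the last block of level at most $m$ by any point of its family $D_n$. If there is no such block, $\Phi$ is the only $m$-variant.

*The universal program.* The program $U$ gets an input $w=\langle I,\rho,1^l\rangle$, where $I$ is an instance and $\rho$ is a term about the whole oracle. It outputs $I$ if both of the following hold:

- $\Phi$ satisfies $\rho$.
- $I$ is valid relative to all $|w|$-variants that satisfy $\rho$.

Otherwise it outputs a fixed valid instance. To check the second condition, $U$ reads the headers and the earlier contents and then asks $B$, which is possible by G1.

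Since $\Phi$ is one of its own variants, $U$ is valid. Moreover, every valid instance is an output of $U$, because $\rho$ may list all words that the instance can query. Hence a reduction to $U$ can treat finitely many inputs by table lookup.

*Passing to one block.* Let $M$ be a valid program with secure stage $s$. For an input $x$, let $T\ge|x|$ be the polynomial time bound of $M$. Let $(n,\Gamma,t,\alpha)$ be the last block of level at most $T$. Apart from finitely many $x$, this block lies beyond $\sigma_s$, and $n$ is large enough for Definition 4.

Let $Q=P_n$ if $t<s$, and $Q=D_n$ otherwise. Then $\alpha\in Q$. If we cut $\sigma$ after this block and replace $\alpha$ by any $\beta\in Q$, we get an $s$-extension.

Consider the procedure that computes $M(x)$ and runs the resulting test or tests. All its queries have length at most $T$. Hardwire $x$, the headers, and the earlier contents. This gives an instance of size $T^{O(1)}$ that is run at a point $\beta$ standing for the content of the block. Let $F$ be its DNF or pair of DNFs. Since $s$ is secure, $F$ is valid on $Q$.

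So $F$ has a repair for $(D_n,Q)$ whose cost is bounded by a fixed polynomial in $T$. This follows from tameness if $Q=P_n$ and is trivial if $Q=D_n$. Let $G$ be the first such repair without repeated terms, in some fixed order.

There are only doubly exponentially many candidates, and G1 lets us check each of them. So by asking $B$ we can decide whether a term belongs to $G$, follow $G$ if it is a tree, and find an accepting computation of $F$ whose term lies inside a given term.

*The five classes.* Let $J$ be the instance whose tests guess a term, check that it belongs to the corresponding DNF of $G$, and verify it in the block of level $n$. Each true term gives exactly one accepting path. In every variant this block has a content from $D_n$, so $J$ is valid relative to all variants. Thus $U$ outputs $J$ on $r(x)=\langle J,\emptyset,1^T\rangle$.

Since $\alpha\in Q$, Definition 3 shows that $J$ covers $M(x)$. For $\mathsf{TFNP}$, an accepting path of $J$ gives a term of $G$ that is true at $\alpha$. This term contains a term of $F$, which yields an accepting path of $M(x)$.

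*The three conjectures on proof systems.* Let $e=M(x)$. Let $\rho$ record the queries of $M$ on $x$, together with a term or accepting path of $G$ that is true at $\alpha$. Let $w=\langle e,\rho,1^T\rangle$, and consider a $|w|$-variant that satisfies $\rho$.

If the varied block has level above $T$, then $e$ behaves as it does relative to $\Phi$, so it is valid. Otherwise the variant replaces $\alpha$ by some $\beta\in D_n$. Because of $\rho$, the program $M$ still outputs $e$, and $G$ is true at $\beta$. Hence $F$ is valid at $\beta$, which means that $e$ is valid relative to the variant.

Therefore $U(w)=e$. The word $w$ has polynomial length. For $\mathsf{CON}$ and $\mathsf{SAT}$ it is computable in polynomial time, since $G$ is a tree. ∎

**Lemma 10.** *If $X$ fails relative to $\Phi$, then every $\Gamma\in\mathcal G$ is $X$-tame.*

*Proof.* Let $U$ be universal with secure stage $s$, and fix $\Gamma\in\mathcal G$. Define a program $W$ that, on input $\langle1^n,I\rangle$, checks three conditions:

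- $n$ exceeds all levels in $\sigma_{s+1}$.
- The header $1^n00\langle\Gamma,s\rangle$ is in the oracle.
- $I$ is valid on $P_n$, which $W$ checks by asking $B$.

If they hold, $W$ outputs the instance that runs $I$ at the content of this block. Otherwise it outputs a fixed valid instance. All blocks on track $s$ beyond $\sigma_{s+1}$ are faithful, so $W$ is valid relative to $\Phi$.

Hence $W$ reduces to $U$. The reduction is given by a machine $r$, by machines $r,d$ for $\mathsf{TFNP}$, or by a polynomial length bound $p$ for $\mathsf{CON^N}$. A machine can search for an input on which this reduction fails. By Observation 7 there is an $s'>s$ such that the reduction is correct relative to all $s'$-extensions.

For large $n$ and $\beta\in D_n$, let $\tau_\beta$ be $\sigma_{s'}$ followed by the block $(n,\Gamma,s,\beta)$. This is always an $s$-extension, and it is an $s'$-extension if $\beta\in P_n$. So, relative to $O_{\tau_\beta}$, the program $U$ is valid for all $\beta\in D_n$, and the reduction is correct for all $\beta\in P_n$.

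Let $I$ be an instance of size at most $T$ that is valid on $P_n$, and let $x=\langle1^n,I\rangle$. The output $W(x)$ does not depend on $\beta$, and it behaves like $I$ at $\beta$. We regard the following computations relative to $O_{\tau_\beta}$ as DNFs or trees in $\beta$.

- For $\mathsf{UP}$, $\mathsf{NP\cap coNP}$, $\mathsf{DisjNP}$, $\mathsf{DisjCoNP}$: compute $U(r(x))$ and run its test or tests.
- For $\mathsf{TFNP}$: compute $U(r(x))$, guess an accepting path of it, apply $d$, ask the queries on the resulting path of $W(x)$, and accept.
- For $\mathsf{CON}$ and $\mathsf{SAT}$: accept if $U(r(x))=W(x)$.
- For $\mathsf{CON^N}$: guess a $w$ with $|w|\le p(|x|)$ and accept if $U(w)=W(x)$.

The validity of $U$ gives the condition of Definition 3 on $D_n$. The correctness of the reduction gives the condition on $P_n$. The cost is bounded by a fixed polynomial in $n+T$. ∎

**Lemma 11.** *If all gadgets in $\mathcal G$ are collapsing, then $\mathrm{NP}^\Phi=\mathrm{PSPACE}^\Phi$.*

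*Proof.* Consider a computation on $x$ with a polynomial space bound $T\ge|x|$. Let $(n,\Gamma,t,\alpha)$ be the last block of level at most $T$. An NP-machine reads the headers and the earlier contents, guesses a term of cost at most $(n+T)^c$, and verifies it at $\alpha$. It then asks $B$ whether the computation accepts for all contents in $D_n$ that satisfy the term, and it accepts if so.

The machine never accepts wrongly, since $\alpha$ is one of these contents. For all but finitely many accepted $x$, Definition 4 provides a term that makes it accept. ∎

Applying Theorem 8 to a single gadget and using R1–R9 gives the following.

**Corollary 12.** *Every spectrum satisfies R1, R2, and R5–R9. The spectrum of a collapsing gadget is contained in $\{\mathsf{CON},\mathsf{SAT},\mathsf{UP}\}$.*

## 5 The Gadgets

**Theorem 13.** *There are gadgets with the following spectra.*

| Gadget | Spectrum | Collapsing |
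|---|---|---|
| $\Gamma_1$ | $\emptyset$ | yes |
| $\Gamma_2$ | $\emptyset$ | |
| $\Gamma_3$ | $\mathsf{CON},\mathsf{SAT}$ | yes |
| $\Gamma_4$ | $\mathsf{CON},\mathsf{CON^N}$ | |
| $\Gamma_5$ | $\mathsf{SAT},\mathsf{TFNP},\mathsf{DisjCoNP}$ | |
| $\Gamma_6$ | $\mathsf{SAT},\mathsf{TFNP},\mathsf{DisjCoNP},\mathsf{NP\cap coNP}$ | |
| $\Gamma_7$ | $\mathsf{CON},\mathsf{CON^N},\mathsf{DisjNP}$ | |
| $\Gamma_8$ | $\mathsf{CON},\mathsf{CON^N},\mathsf{DisjNP},\mathsf{UP}$ | |
| $\Gamma_9$ | $\mathsf{CON},\mathsf{CON^N},\mathsf{DisjNP},\mathsf{NP\cap coNP}$ | |
| $\Gamma_{10}$ | $\mathsf{CON},\mathsf{SAT},\mathsf{UP}$ | yes |
| $\Gamma_{11}$ | $\mathsf{CON},\mathsf{SAT},\mathsf{NP\cap coNP}$ | |
| $\Gamma_{12}$ | $\mathsf{SAT},\mathsf{TFNP}$ | |

For each gadget we check a few conjectures, and Corollary 12 determines the others. Throughout, $n$ is large and we drop it as an index. Let $H_b$ be the set of words in $\Sigma^n$ that start with $b$.

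Except for $\Gamma_{12}$, we prove tameness for sizes $T\le2^{n/2}$, which suffices by Lemma 5. To put $X$ into the spectrum, we give an instance of size $n^{O(1)}$ that is valid on $P$ and rule out repairs of cost at most $2^{n/2}$. Properties G1 and G2 are immediate unless we comment on them.

If a decision tree computes the outcome of a $\mathsf{UP}$- or $\mathsf{NP\cap coNP}$-instance on $P$, then its paths form a repair. We obtain such trees from a known lemma [BI87, HH90, Tar89].

**Lemma 14.** *Consider DNFs of cost at most $T$.*

1. *If any two entries of $F$ contradict each other, then a tree of cost at most $T^3$ computes $F$.*
2. *If every term of $F_0$ contradicts every term of $F_1$, then a tree of cost at most $T^3$ outputs $b$ whenever $F_b$ is true.*

*Proof.* In each round, query the words of a term of $F$, resp. $F_0$, that is not yet falsified. If it is true, or if there is no such term, the output is determined. Each round queries a new word of every other surviving term of $F$, resp. of every surviving term of $F_1$. After $T$ rounds, the truth value of $F$, resp. $F_1$, is known. ∎

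### 5.1 Subsets of $\Sigma^n$

Let $\mathcal U$ be the family of one-element subsets of $\Sigma^n$.

| | $\Gamma_1$ | $\Gamma_2$ | $\Gamma_3$ | $\Gamma_4$ | $\Gamma_5$ | $\Gamma_6$ |
|---|---|---|---|---|---|---|
| $D$ | $\mathcal U$ | $\mathcal P(\Sigma^n)$ | $\mathcal U$ | $\mathcal U\cup\{\emptyset\}$ | $\mathcal P(\Sigma^n)$ | $\mathcal U\cup\{\emptyset\}$ |
| $P$ | $D$ | $D$ | $\{\{z\}\mid z\in H_0\}$ | $\{\emptyset\}$ | $D\setminus\{\emptyset\}$ | $\mathcal U$ |

We use the following simple fact.

$(*)$ A term of cost at most $2^{n/2+1}$ that is true at $\emptyset$ is also true at some singleton in $H_0$ and at some singleton in $H_1$.

**$\Gamma_1$ and $\Gamma_2$.** The spectra are empty because $P=D$. The terms "$z\in\alpha$" show that $\Gamma_1$ is collapsing, and likewise $\Gamma_3$.

**Lemma 15.** *If $\Gamma_1\in\mathcal G$, then $\mathrm P^\Phi\ne\mathrm{NP}^\Phi$. If $\Gamma_2\in\mathcal G$, then $\mathrm{PH}^\Phi$ is infinite.*

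*Proof.* Consider the language of all $1^n$ such that $\Phi$ has a block of level $n$ for the gadget in question whose content has a given property. Suppose a machine decides this language. By Observation 7, for some $s$ and all large $n$, it decides the property correctly for every content that we append to $\sigma_s$ at level $n$.

For $\Gamma_1$, take the NP-property "$\alpha$ meets $H_1$". By $(*)$, no deterministic polynomial-time machine decides it on $\mathcal U$.

For $\Gamma_2$, we use the theorem of Yao and Håstad [Yao85, Has86]. For every $k$ there is a property of sets $\alpha\subseteq\Sigma^n$, decidable on input $1^n$ by a fixed PH-machine with oracle $\alpha$, that has no AND/OR circuits of depth $k+1$ and size $2^{n^{O(1)}}$. A $\Sigma^p_k$-machine would yield such circuits [FSS84]. So $\mathrm{PH}^\Phi\ne\Sigma_k^{p,\Phi}$ for all $k$. ∎

**$\Gamma_3$.** A $\mathsf{UP}$-instance is repaired by the terms "$z\in\alpha$" for those $z\in H_0$ at which it accepts. So the gadget is $\mathsf{UP}$-tame.

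The test "$\alpha$ meets $H_1$" rejects on $P$. Suppose a tree repairs it. By $(*)$, the path taken at $\emptyset$ is also taken at a point of $P$, so it is accepting. The same path is taken at a point where the test accepts, a contradiction. Hence $\mathsf{CON}\in\mathrm{Sp}(\Gamma_3)$.

**$\Gamma_4$.** A $\mathsf{DisjNP}$-instance is repaired by its two constant values at $\emptyset$. A $\mathsf{SAT}$-instance is repaired by the tree that checks one of its terms that is true at $\emptyset$. So the gadget is tame for both.

The test "$\alpha\ne\emptyset$" rejects on $P$. A repair has a term that is true at $\emptyset$, and hence at a singleton, where the test accepts. Thus $\mathsf{CON^N}\in\mathrm{Sp}(\Gamma_4)$.

**$\Gamma_5$ and $\Gamma_6$.** By $(*)$, a test that rejects on $P$ rejects on $D$. So both gadgets are $\mathsf{CON}$-tame.

Let $F_b$ test whether $\alpha$ meets $H_b$. This is a valid $\mathsf{DisjCoNP}$-instance for $\Gamma_5$ and a valid $\mathsf{NP\cap coNP}$-instance for $\Gamma_6$. In a repair, some $G_b$ has a term that is true at $\emptyset$. This term is true at a singleton in $H_{1-b}$, where $F_b$ is false. So $\mathsf{DisjCoNP}\in\mathrm{Sp}(\Gamma_5)$ and $\mathsf{NP\cap coNP}\in\mathrm{Sp}(\Gamma_6)$.

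Finally, take any $\mathsf{NP\cap coNP}$-instance that is valid on $P$ for $\Gamma_5$, and discard the terms that are false on all of $D$. Two compatible terms from $F_0$ and $F_1$ would be true together at a point of $D$, and by $(*)$ at a point of $P$. So Lemma 14 applies, and $\Gamma_5$ is $\mathsf{NP\cap coNP}$-tame.

### 5.2 Gadgets with Alarms

For $\Gamma_7$, $\Gamma_8$, $\Gamma_9$, define a family $\mathcal C$ of subsets of $\Sigma^n$ as follows.

- For $\Gamma_7$, it consists of the sets contained in $H_0$ or in $H_1$.
- For $\Gamma_8$, it consists of the sets with at most one element.
- For $\Gamma_9$, it consists of the nonempty sets contained in $H_0$ or in $H_1$.

Let $P=\{0S\mid S\in\mathcal C\}$. Call a test *sure* if it has length at most $2^n$ and accepts on $P$. For arbitrary $S\subseteq\Sigma^n$ let
$$\alpha(S)=0S\cup\{1e\mid e\text{ is sure and rejects at }\alpha(S)\}.$$
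(Meaning: the alarm $1e$ reports that a statement which is true under the promise has failed.) Coding of this kind is also used to obtain p-optimal proof systems in [Dos20a].

The definition is a recursion on $|e|$, since $e$ only queries words shorter than $1e$. This also gives G1. For $S\in\mathcal C$, induction shows $\alpha(S)=0S$. Let $D=\{\alpha(S)\mid S\subseteq\Sigma^n\}$. Reading $S$ identifies a point, which gives G2.

A sure test $e$ is repaired by the tree that accepts if $1e\notin\alpha$. So all three gadgets are $\mathsf{SAT}$-tame.

**Claim 16.** *If a term of cost at most $T$ is true at $\alpha(\{z\})$, then there is a set $N\subseteq\Sigma^n\setminus\{z\}$ with $|N|\le T$ such that the term is true at $\alpha(S)$ whenever $z\in S$ and $S\cap N=\emptyset$.*

*Proof.* We use induction on $T$. The only possible positive literal concerns $0z$. For a negative literal on $0y$ with $y\in\Sigma^n$, put $y$ into $N$.

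For a negative literal on $1e$ with $e$ sure, take a term of $e$ that is true at $\alpha(\{z\})$. Its cost is at most $|e|$. Add its set, which exists by induction. Then $e$ accepts at $\alpha(S)$, so $1e\notin\alpha(S)$.

All other negative literals hold throughout $D$. Each literal contributes no more words than its cost. ∎

*Lower bounds.* Suppose that for each $z\in\Sigma^n$ we have a term $t_z$ of cost at most $2^{n/2}$ that is true at $\alpha(\{z\})$. Random words $z\in H_0$ and $z'\in H_1$ avoid each other's sets $N$ with positive probability. For such a pair, both $t_z$ and $t_{z'}$ are true at $\alpha(\{z,z'\})$.

Let $F_b$ test whether $S$ meets $H_b$. This is a valid $\mathsf{DisjNP}$-instance for $\Gamma_7$ and a valid $\mathsf{NP\cap coNP}$-instance for $\Gamma_9$. Given a repair, choose $t_z$ from $G_b$ for $z\in H_b$. Then $G_0$ and $G_1$ are both true at a point of $D$, a contradiction. So $\mathsf{DisjNP}\in\mathrm{Sp}(\Gamma_7)$ and $\mathsf{NP\cap coNP}\in\mathrm{Sp}(\Gamma_9)$.

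For $\Gamma_8$, take the test that guesses an element of $S$, and choose $t_z$ from a repair. The repair is false at $\emptyset$, so $t_z$ contains the positive literal on $0z$. Hence $t_z\ne t_{z'}$, and two terms are true at one point of $D$. So $\mathsf{UP}\in\mathrm{Sp}(\Gamma_8)$.

*Tameness.* For a DNF $F$, let $F^b$ be the list of its terms whose positive literals all lie in $0H_b$. For $\Gamma_7$ and $\Gamma_9$, two compatible terms of this kind are true together at a point of $P$. Indeed, take their positive words and one word of $0H_b$ that neither mentions.

Thus, for a $\mathsf{UP}$-instance valid on $P$, Lemma 14 gives trees for $F^0$ and $F^1$. On $P$ we have $F=F^0\vee F^1$. So $\Gamma_7$ and $\Gamma_9$ are $\mathsf{UP}$-tame.

Now let $\varphi(S)\in\{0,1\}$ be the outcome of an $\mathsf{NP\cap coNP}$-instance valid on $P$. For $\Gamma_7$, Lemma 14 applied to $F_0^b,F_1^b$ gives a tree for $\varphi(S\cap H_b)$. On $\mathcal C$ we have
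$$\varphi(S)=\varphi(S\cap H_0)\oplus\varphi(S\cap H_1)\oplus\varphi(\emptyset).$$
For $\Gamma_8$, query the words of a term that is true at $\emptyset$. On $P$, either the term is true or we find the only element of $S$. In both cases we know $\varphi(S)$. So $\Gamma_7$ and $\Gamma_8$ are $\mathsf{NP\cap coNP}$-tame.

### 5.3 Layers That Describe Their Predecessors

The gadget $\Gamma_{10}$ is a finite version of the coding in [DEG24]. Sets $R_1,\dots,R_n\subseteq\Sigma^n$ with $1\le|R_j|\le2$ define a point whose *layer* $j$ consists of the words
$$1^{2^j}0\langle R_1,\dots,R_{j-1},r\rangle\qquad(r\in R_j).$$
Let $D$ contain all these points, and let $P$ contain those in which all $R_j$ are singletons. Reading the layers in order gives G2.

Let $j$ be least with $2^j>T$. A single word of layer $j$ determines all words of length at most $T$. So the gadget is collapsing.

Let $F$ be the test that guesses an element of $R_1\cap H_1$. It is a valid $\mathsf{UP}$-instance on $P$. Suppose $G$ is a repair.

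**Claim 17.** *For $0\le j\le n$ and all $r_1,\dots,r_j\in H_1$, some term of $G$ has no positive literal above layer $j$ and is true at a point of $P$ that begins with $\{r_1\},\dots,\{r_j\}$.*

*Proof.* The case $j=n$ is clear. To pass from $j$ to $j-1$, fix $r_1,\dots,r_{j-1}$. For $r\in H_1$, let $t_r$ be the term for $r_1,\dots,r_{j-1},r$, and let $x_r$ be the corresponding word of layer $j$. If some $t_r$ has no positive literal in layer $j$, we are done.

Otherwise each $t_r$ contains the positive literal on $x_r$. A random choice gives $r\ne r'$ such that $t_r$ does not mention $x_{r'}$ and $t_{r'}$ does not mention $x_r$. Put $R_j=\{r,r'\}$. Choose the later layers as singletons whose words neither term mentions. Two distinct terms of $G$ are true at this point of $D$, a contradiction. ∎

For $j=0$ we obtain a term of $G$ with no positive literals. Choosing the layers one at a time, we can make it true at a point of $P$ with $r_1\in H_0$, where $F$ is false. Hence $\mathsf{UP}\in\mathrm{Sp}(\Gamma_{10})$.

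### 5.4 A Path That Connects Both Answers

In $\Gamma_{11}$, layer $j$ has *good* words $u_j(z)=1^{2^j}00z$ and *bad* words $v_j(z)=1^{2^j}01z$, where $1\le j\le n$ and $z\in\Sigma^n$. For $z_1,\dots,z_n,y_1,\dots,y_n\in\Sigma^n$ define
$$Z_a=\{u_j(z_j)\mid j\le a\},\qquad\beta_a=Z_a\cup\{v_{a+1}(y_{a+1})\},\qquad\gamma_a=\beta_{a-1}\cup\beta_a .$$
Let $P$ consist of all points $Z_n$. Let $D$ also contain all $\beta_a$ with $0\le a<n$ and all $\gamma_a$ with $1\le a<n$.

*Tameness.* Let $j$ be least with $2^j>T$, so an instance of size $T$ only sees layers below $j$. A point of $D$ with no bad word below layer $j$ agrees on these layers with a point of $P$. This applies in particular to every point with a good word in layer $j$. We obtain three repairs of polynomial cost.

- For $\mathsf{CON^N}$, take the DNF "there is a good word in layer $j$".
- For $\mathsf{TFNP}$, take the terms of $F$ and the terms "$v_i(y)\in\alpha$" with $i<j$. The latter are false on $P$.
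- For $\mathsf{UP}$, take the terms that list one good word from each layer below $j$ and for which $F$ is true at the matching points of $P$. At most one of these terms is true at a point of $D$, since a layer never has two good words.

*Lower bound.* Let $F_b$ test whether $u_1(z)\in\alpha$ for some $z\in H_b$. This is a valid $\mathsf{NP\cap coNP}$-instance on $P$. Suppose $(G_0,G_1)$ is a repair. For each $\alpha\in D$, let $\varphi(\alpha)$ be the index of the DNF that is true at $\alpha$, and fix a true term $t(\alpha)$ of it.

Fix $b$. Choose $z_1\in H_b$ and all other $z_j,y_j\in\Sigma^n$ uniformly and independently. Then
$$\gamma_a\setminus\beta_{a-1}=\{u_a(z_a),v_{a+1}(y_{a+1})\},\qquad\gamma_a\setminus\beta_a=\{v_a(y_a)\}.$$
The words in the first set are independent of $\beta_{a-1}$, and the word in the second is independent of $\beta_a$. So, except with probability at most $3\cdot2^{n/2}/2^{n-1}$, both $t(\beta_{a-1})$ and $t(\beta_a)$ are true at $\gamma_a$. In that case $\varphi(\beta_{a-1})=\varphi(\beta_a)$, because the repair is valid at $\gamma_a$.

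The repair cannot mention layer $n$, so $\varphi(\beta_{n-1})=\varphi(Z_n)=b$. A union bound gives $\Pr[\varphi(\beta_0)=b]>1/2$. This holds for both values of $b$, but the distribution of $\beta_0$ does not depend on $b$, a contradiction. Hence $\mathsf{NP\cap coNP}\in\mathrm{Sp}(\Gamma_{11})$.

### 5.5 Samples of Growing Size

In $\Gamma_{12}$ the promise is that a hidden set is nonempty. Long words announce stronger promises. Each of them settles the $\mathsf{DisjCoNP}$-instances that are too small to read it. Stages that grow by squaring are also used in [EGP26]. Our argument rests on the following lemma, in which $S_m$ is the set formed by $m$ independent uniform samples from $\Sigma^n$.

**Lemma 18.** *Let $F$ be a DNF on subsets of $\Sigma^n$ with at most $T$ literals per term, and suppose $\Pr[F(S_m)]\ge1/3$. For every integer $k\ge1$ there is a set $A\subseteq\Sigma^n$ with $|A|\le12kT(m+T)$ such that, for all $M\ge km$ with $MkT\le2^{n-1}$,*
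$$\Pr[S_M\cap A=\emptyset\text{ and }\neg F(S_M)]\le2e^{-k/32}.$$

*Proof.* For a set $Y$ that satisfies $F$, let $N(Y)$ be the set of words in the negative literals of the first true term. Otherwise let $N(Y)=\emptyset$. Put $\theta=1/(12k(m+T))$ and
$$A=\{y\mid\Pr[y\in N(S_m)]>\theta\}.$$
Then $|A|\le T/\theta$, as required.

Draw the $M$ samples in order, and divide the first $km$ into groups $Y_1,\dots,Y_k$ of $m$ samples each. Call $i$ *fresh* if $Y_i$ satisfies $F$ and $N(Y_i)\setminus A$ avoids $Y_l\cup N(Y_l)$ for all $l<i$. These earlier sets contain at most $k(m+T)$ words in total. So, given the past, $i$ is fresh with probability at least $1/3-1/12=1/4$. By the Chernoff bound, more than $k/8$ indices are fresh, except with probability at most $e^{-k/32}$.

Call a sample a *hit* if it lies in $N(Y_l)$ for a group $Y_l$ completed before it. Given the past, a sample is a hit with probability at most $kT/2^n$. So the probability of at least $k/8$ hits is at most $(MkT/2^n)^{\lceil k/8\rceil}\le2^{-k/8}\le e^{-k/32}$.

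Suppose neither exception occurs. The sets $N(Y_i)\setminus A$ for fresh $i$ are pairwise disjoint, and the only samples they can contain are hits. There are more such sets than hits, so one of them avoids $S_M$. If $S_M$ also avoids $A$, then the corresponding term is true at $S_M$. ∎

**Definition of $\Gamma_{12}$.** Let $T_0=n$, $T_{j+1}=T_j^2$, and $m_j=T_j^2$. Let $J$ be largest with $T_J\le2^{n/6}$. Then $T_{J-1}>2^{n/24}$. For $S\subseteq\Sigma^n$ and $0\le j\le J$, define the point
$$[S,j]=0S\cup\{1^{T_1},\dots,1^{T_j}\}.$$
A test of length at most $T_j$ cannot distinguish $[S,j]$ from $[S,i]$ with $i\ge j$.

We define families $\mathcal S_0\supseteq\dots\supseteq\mathcal S_J$ such that
$$\Pr[S_{m_j}\in\mathcal S_j]\ge2/3.\tag{1}$$
Let $\mathcal S_0$ consist of all nonempty subsets of $\Sigma^n$. For $j<J$, call a $\mathsf{DisjCoNP}$-instance $F$ a *$j$-instance* if it has size at most $T_j$ and is valid at $[S,j]$ for all $S\in\mathcal S_j$.

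By (1), for each $j$-instance some $F_b$ is true at $[S_{m_j},j]$ with probability at least $1/3$. Let $b(F)$ be the least such $b$. Apply Lemma 18 to $S\mapsto F_{b(F)}([S,j])$ with $T=T_j$ and $m=k=m_j$. This gives a set $A(F)$ with at most $24T_j^5$ words. Define
$$\mathcal S_{j+1}=\{S\in\mathcal S_j\mid\text{for every $j$-instance $F$, either } S\cap A(F)\ne\emptyset\text{ or }F_{b(F)}\text{ is true at }[S,j]\}.$$

To verify (1) for an index $i$, apply the bound of Lemma 18 with $M=m_i$ for all $j<i$. This is allowed because $m_i\ge m_j^2$ and $m_im_jT_j\le T_J^5\le2^{n-1}$. There are at most $4^{T_j+1}$ many $j$-instances, so for large $n$,
$$\Pr[S_{m_i}\notin\mathcal S_i]\le\sum_{j<i}4^{T_j+1}\cdot2e^{-T_j^2/32}\le1/3 .$$

Finally, let
$$P=\{[S,j]\mid0\le j\le J,\ S\in\mathcal S_j\},\qquad D=P\cup\{[\emptyset,J]\}.$$
Reading $S$ and the words $1^{T_j}$ gives G2. Since the families are nested, the restriction of $P$ to $\Sigma^{\le T}$ depends only on $\mathcal S_0$ and the $\mathcal S_j$ with $T_j\le T$. These are defined from tests of length at most $T$, and exhaustive search gives G1.

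**Claim 19.** *Every term of cost at most $T_J$ that is true at $[\emptyset,J]$ is true at some point of $P$.*

*Proof.* The set $0S_{m_J}$ contains a word of the term with probability at most $T_J^3/2^n<2/3$. By (1), some $S\in\mathcal S_J$ avoids all these words. The term is true at $[S,J]$. ∎

By Lemma 5, it suffices to prove tameness for $T\le T_{J-1}$. Claim 19 shows that a test of this size that rejects on $P$ also rejects on $D$. So the gadget is $\mathsf{CON}$-tame.

Let $F$ be a $\mathsf{DisjCoNP}$-instance of size at most $T$ that is valid on $P$. Let $j$ be least with $T\le T_j$. Then $j<J$, $T_j\le\max(n,T^2)$, and $F$ is a $j$-instance. Add to $F_{b(F)}$ the single term
$$1^{T_{j+1}}\in\alpha\ \wedge\bigwedge_{y\in A(F)}0y\notin\alpha .$$
This term has polynomial cost and is true at $[\emptyset,J]$, so the new pair is valid on $D$.

Suppose the term is true at $[S,i]\in P$. Then $i>j$, so $S\in\mathcal S_{j+1}$, and $S$ avoids $A(F)$. Hence $F_{b(F)}$ is true at $[S,j]$ and therefore at $[S,i]$. So the new pair is a repair, and the gadget is $\mathsf{DisjCoNP}$-tame.

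The test that guesses an element of $S$ accepts on $P$. A $\mathsf{TFNP}$-repair of cost at most $T_J$ has a term that is true at $[\emptyset,J]$. By Claim 19 and Definition 3, this term contains a term of the test, and so a positive literal on some $0z$. This is impossible. Since $T_J>2^{n/12}$, we get $\mathsf{TFNP}\in\mathrm{Sp}(\Gamma_{12})$.

This completes the proof of Theorem 13. ∎

## 6 Conclusion

**Theorem 20.** *Let $V$ be a set of the ten conjectures. There is an oracle relative to which exactly the conjectures in $V$ hold if and only if $V$ satisfies R1–R9. There are 49 such sets. For the 45 that contain $\mathsf{NP\ne coNP}$, the oracle can be chosen with PH infinite. For the other four, it can be chosen with NP = PSPACE.*

*Proof.* R1–R9 are necessary by the known implications and Theorem 6. Conversely, let $V$ satisfy them.

*Case 1: $\mathsf{NP\ne coNP}\notin V$.* By R1–R3, the only completeness conjectures that $V$ can contain are $\mathsf{CON}$, $\mathsf{SAT}$, and $\mathsf{UP}$. By R5 and R6, it contains both or neither of the first two. With R1 and R4, four sets remain:
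$$\emptyset,\quad\{\mathsf{P\ne NP}\},\quad\{\mathsf{P\ne NP},\mathsf{CON},\mathsf{SAT}\},\quad\{\mathsf{P\ne NP},\mathsf{CON},\mathsf{SAT},\mathsf{UP}\}.$$
The first is realized by $B$, since $\mathrm P^B=\mathrm{PSPACE}^B$. The others are realized by $\Phi$ with $\mathcal G=\{\Gamma_1\}$, $\{\Gamma_3\}$, and $\{\Gamma_{10}\}$, respectively. This follows from Theorems 8 and 13, Lemma 15, and R4.

*Case 2: $\mathsf{NP\ne coNP}\in V$.* Let $\mathcal G$ consist of all $\Gamma_i$ whose spectrum is contained in $V$. Since $\Gamma_2\in\mathcal G$, PH is infinite relative to $\Phi$. By Theorem 8, it remains to show that each completeness conjecture $X\in V$ lies in the spectrum of a member of $\mathcal G$. We use R1 and R2 throughout.

- For $X=\mathsf{CON^N},\mathsf{DisjNP},\mathsf{TFNP},\mathsf{DisjCoNP}$, take $\Gamma_4,\Gamma_7,\Gamma_{12},\Gamma_5$, respectively.
- For $X=\mathsf{CON}$, R5 gives $\Gamma_4$ or $\Gamma_3$.
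- For $X=\mathsf{SAT}$, R6 gives $\Gamma_{12}$ or $\Gamma_3$.
- For $X=\mathsf{UP}$, R7 gives $\Gamma_8$ or $\Gamma_{10}$.
- For $X=\mathsf{NP\cap coNP}$, take $\Gamma_6$ if $\mathsf{DisjCoNP}\in V$. Otherwise $\mathsf{CON}\in V$ by R9, and R8 gives $\Gamma_9$ or $\Gamma_{11}$.

The following table counts the sets in Case 2. Rows and columns give the strongest member of $V$ in each of the two chains of conjectures. An entry counts the permitted choices for $\mathsf{UP}$ and $\mathsf{NP\cap coNP}$.

| | none | $\mathsf{SAT}$ | $\mathsf{TFNP}$ | $\mathsf{DisjCoNP}$ |
|---|---|---|---|---|
| none | 1 | 0 | 1 | 2 |
| $\mathsf{CON}$ | 0 | 4 | 4 | 4 |
| $\mathsf{CON^N}$ | 1 | 4 | 4 | 4 |
| $\mathsf{DisjNP}$ | 4 | 4 | 4 | 4 |

An entry 1 means that both conjectures fail. The entry 2 means that $\mathsf{UP}$ fails and $\mathsf{NP\cap coNP}$ is free. The entries sum to 45. ∎

**Corollary 21.**

1. *A Boolean combination of the ten conjectures holds relative to all oracles if and only if it follows propositionally from R1–R9.*
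2. *It holds relative to all oracles with infinite PH if and only if it follows from R1–R9 and $\mathsf{NP\ne coNP}$.*
3. *If a conjunction of conjectures implies a disjunction of conjectures relative to all oracles, then one of the conjuncts already does.*
4. *Relative to some oracle, PH is infinite and TFNP has no complete problem, although there is a complete disjoint coNP-pair and TAUT has a p-optimal proof system.*
5. *Relative to some oracle, PH is infinite and $\mathrm{NP}\cap\mathrm{coNP}$ has no complete set, although TAUT has an optimal proof system and UP, TFNP, and both classes of disjoint pairs have complete problems.*
6. *Relative to some oracle, NP = PSPACE and UP has a complete set, but neither TAUT nor SAT has a p-optimal proof system.*

*Proof.* To 1 and 2: These restate Theorem 20.

To 3: Every implication in R1–R9 has a single premise, so the sets that satisfy them are closed under union. If each conjunct lies in such a set that avoids all disjuncts, then the union of these sets refutes the implication.

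To 4, 5, and 6: Take $\mathcal G=\{\Gamma_2,\Gamma_{12}\}$, $\{\Gamma_2,\Gamma_{11}\}$, and $\{\Gamma_3\}$, respectively. ∎

Pudlák's conjecture $\mathsf{RFN}_1$ is equivalent to $\mathsf{CON}\vee\mathsf{SAT}$ [Kha22], so the classification covers it too. Any propositional relation among these conjectures beyond R1–R9 requires a nonrelativizing proof. We leave open whether all 49 assignments can also be realized by algebraic oracles, which would extend this barrier to arithmetization.
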